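\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{setup*}{Setup}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
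\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\abar}{\overline{\mathsf{a}}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfy}{\mathsf{y}}
\newcommand{\MHS}{\mathsf{MHS}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Colored markings and graph sums for moduli spaces of curves and maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Kannan and Song which express the $S_n$-equivariant Serre characteristics of $\Mbar_{g,n}$, and of spaces of torus-fixed stable maps, as sums over graphs. We color the marked points instead of numbering them, and we replace each mixed Hodge structure by its character. Graph automorphisms, rational tails and chains of rational curves are then all handled by the classical formula for the trace of a cyclic permutation on a tensor power. The identities are obtained in the Grothendieck ring of mixed Hodge structures, with no use of wreath product symmetric functions, polynomial functors or induced representations.
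\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nodal curve is assembled from smooth pieces according to a graph, and the assembly is unique up to the symmetries of that graph. Compactified moduli spaces therefore lead to the following problem.

\begin{setup*}
Each vertex $v$ of a graph $G$ carries a variety $Y_v$, on which the permutations of the half-edges at $v$ act. One wants the invariants of $(\prod_v Y_v)/\Aut(G)$ in terms of those of the $Y_v$.
\end{setup*}

When the curves have $n$ numbered markings, these must be distributed among the vertices, and $S_n$ interacts with $\Aut(G)$. Kannan and Song \cite{KS} control this interaction with a new ring of wreath product symmetric functions. In this paper we reprove their three main theorems by removing the $S_n$-action before any graph appears.

\subsection{The formulas}
Varieties are reduced quasi-projective schemes over $\CC$. Moduli spaces are coarse, which does not affect their rational cohomology. Let $\MHS$ be the category of rational mixed Hodge structures, put $\KK:=K_0(\MHS)\otimes\QQ$, and let $\hat\Lambda_\KK:=\KK[\![p_1,p_2,\ldots]\!]$ be the ring of symmetric functions over $\KK$, completed by degree. The \emph{equivariant Serre characteristic} of a variety $X$ with an $S_n$-action is
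\[
\sfe^{S_n}(X):=\sum_i(-1)^i\sum_{\lambda\vdash n}\big[\Hom_{S_n}(V_\lambda,H^i_c(X;\QQ))\big]\,s_\lambda\in\hat\Lambda_\KK,
\]
where $V_\lambda$ is the irreducible representation with Schur function $s_\lambda$. We study the series
\[
\sfa_g:=\sum_{n>2-2g}\sfe^{S_n}(\M_{g,n}),\qquad \abar_g:=\sum_{n>2-2g}\sfe^{S_n}(\Mbar_{g,n}).
\]

\begin{notn}
Let $\mu=(1^{\mu_1}2^{\mu_2}\cdots)$ be a partition, possibly empty, of size $|\mu|$.
\begin{itemize}
\item The ring endomorphism $\psi_k$ is the $k$th Adams operation on $\KK$. It sends $p_j$ to $p_{jk}$, and the genus variable $t$ to $t^k$. We put $\psi_\mu(\sff):=\prod_k\psi_k(\sff)^{\mu_k}$.
\item If $\sfu$ has no constant term, the plethysm $\sff\circ\sfu$ is obtained from $\sff$ by substituting $\psi_j(\sfu)$ for each $p_j$.
\item We put $p_\mu:=\prod_jp_j^{\mu_j}$, $z_\mu:=\prod_jj^{\mu_j}\mu_j!$ and $\dbar_\mu:=\prod_j(j\,\partial/\partial p_j)^{\mu_j}$. A prime stands for $\partial/\partial p_1$ and a dot for $\partial/\partial p_2$.
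\end{itemize}
\end{notn}

Our graphs are finite and connected. They may have loops and multiple edges, but have no legs. The set of half-edges at a vertex $v$ is $H_v$. Automorphisms act on half-edges, so reversing a loop is a nontrivial automorphism. All sums and unions over graphs run over isomorphism classes. A \emph{$2$-partition} is a function $\Theta$ from partitions to partitions which takes the value $\varnothing$ outside a finite set.

\begin{defn}\label{def:type}
Let $\tau$ be an automorphism of a graph. For a vertex $v$, let $k(v)$ be the length of its $\tau$-orbit $[v]$, and let $\mu(v)$ be the cycle type of $\tau^{k(v)}$ on $H_v$. Both depend only on $[v]$. The \emph{type} of $\tau$ is the $2$-partition $\Theta$ for which $\Theta(\mu)$ has one part $k(v)$ for each orbit $[v]$ with $\mu(v)=\mu$. If the vertices have weights in $\{0,\ldots,g\}$ and $\tau$ preserves them, its type is the tuple $(\Theta_0,\ldots,\Theta_g)$, where $\Theta_h$ records the orbits of weight $h$. A superscript on $\Aut$ selects the automorphisms of the given type.
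\end{defn}

This is the usual labeling of conjugacy classes in wreath products, written out directly, so the sets $\Aut^\Theta$ are the same as in \cite{KS}.

\subsubsection{Fixed genus formula for $\Mbar_{g,n}$}
A graph with vertex weights $w(v)\ge0$ has genus $|E|-|V|+1+\sum_vw(v)$. It is \emph{stable} if $2w(v)-2+|H_v|>0$ for every $v$. Let $\hat\Gamma_g$ be the finite collection of weighted graphs obtained from the stable graphs of genus $g$ by placing a new vertex of weight zero at the midpoint of every edge.

\begin{mainthm}[Kannan--Song]\label{thm:A}
Let $g\ge2$. Put $\sfw_h^\mu:=\dbar_\mu\sfa_h$ when $2h-2+|\mu|>0$, and
\[
\sfw_0^{1^2}:=\frac1{1-\sfa_0''},\qquad \sfw_0^{2^1}:=\frac{1+2\dot{\sfa}_0}{1-\psi_2(\sfa_0'')}.
\]
Then, in $\hat\Lambda_\KK$,
\[
\abar_g=\Bigg(\sum_{\Theta_0,\ldots,\Theta_g}K(\Theta_0,\ldots,\Theta_g)\prod_{h=0}^g\prod_\mu\psi_{\Theta_h(\mu)}(\sfw_h^\mu)\Bigg)\circ(p_1+\abar_0'),
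\]
where
\[
K(\Theta_0,\ldots,\Theta_g):=\sum_{\bG\in\hat\Gamma_g}\frac{|\Aut^{\Theta_0,\ldots,\Theta_g}(\bG)|}{|\Aut(\bG)|}.
\]
\end{mainthm}

Factors with $\Theta_h(\mu)=\varnothing$ equal $1$, so the terms with $K\neq0$ involve only the $\sfw_h^\mu$ defined above.

\begin{exmp}
Join two vertices of weight one by an edge. The subdivided graph has two automorphisms, and the nontrivial one fixes the midpoint while exchanging its half-edges. This graph contributes $\frac12(\sfa_1')^2\,\sfw_0^{1^2}+\frac12\psi_2(\sfa_1')\,\sfw_0^{2^1}$ to the sum for $g=2$.
\end{exmp}

\subsubsection{All-genus formula for $\Mbar_{g,n}$}
Put $\sfa:=\sum_g\sfa_gt^{g-1}$ and $\abar:=\sum_g\abar_gt^{g-1}$, and write $\|\Theta\|:=\sum_\mu|\mu|\cdot|\Theta(\mu)|$.

\begin{mainthm}[Kannan--Song]\label{thm:B}
With $G$ running over all connected graphs,
\[
\abar=\sum_\Theta O(\Theta)\,t^{\|\Theta\|/2}\prod_\mu\psi_{\Theta(\mu)}(\dbar_\mu\sfa),\qquad\text{where}\quad O(\Theta):=\sum_G\frac{|\Aut^\Theta(G)|}{|\Aut(G)|}.
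\]
\end{mainthm}

\subsubsection{Stable maps}
Let a torus $\TT$ act on a projective variety $X$ with finitely many fixed points and finitely many irreducible invariant curves, each isomorphic to $\PP^1$. These are the vertices and edges of a possibly disconnected graph $G_X$, and each edge $e$ has a class $\beta_e\in H_2(X;\Z)$. Let $\Gamma_{X,\beta}$ be the collection of triples $(G,f,\delta)$ formed by a connected graph, a graph homomorphism $f:G\to G_X$ and a function $\delta:E(G)\to\Z_{>0}$ with $\sum_e\delta(e)\beta_{f(e)}=\beta$. Isomorphisms must preserve $f$ and $\delta$. Put $\widehat{\sfa}:=\abar+t^{-1}(h_1+h_2)$, where $h_1=p_1$ and $h_2=(p_1^2+p_2)/2$.

\begin{mainthm}[Kannan--Song]\label{thm:C}
For $\beta\ne0$,
\[
\sum_{g,n\ge0}\sfe^{S_n}\big(\Mbar_{g,n}(X,\beta)^\TT\big)\,t^{g-1}=\sum_\Theta O_{X,\beta}(\Theta)\,t^{\|\Theta\|/2}\prod_\mu\psi_{\Theta(\mu)}(\dbar_\mu\widehat{\sfa}),
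\]
where
\[
O_{X,\beta}(\Theta):=\sum_{(G,f,\delta)\in\Gamma_{X,\beta}}\frac{|\Aut^\Theta(G,f,\delta)|}{|\Aut(G,f,\delta)|}.
\]
\end{mainthm}

\begin{rem}
The statement in \cite{KS} has $\TT=\CC^\star$. We allow any rank, because for $\PP^r$ with $r\geq2$ a higher-rank torus is needed to have finitely many invariant curves. The condition $\beta\ne0$ is not written in \cite{KS}, but it is necessary: for $\beta=0$ the left side is $|X^\TT|\,\abar$ and the right side is $|X^\TT|\,\widehat{\sfa}$.
\end{rem}

\subsection{Calculation techniques}
The proof rests on two changes of viewpoint.

\subsubsection{Characters}
Mixed Hodge structures are the representations of a group, so a class in $\KK$ is a function of a group element $\gamma$, and $\psi_k$ replaces $\gamma$ by $\gamma^k$. Identities in $\KK$ thus become identities between traces of matrices. The one we need is the formula for the trace of an automorphism which permutes the factors of a product (Lemma \ref{lem:cycle}).

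\subsubsection{Labeled markings}
We let the markings be unordered, and give each a label in a graded variety $U$. If $U$ is a set of colors, the \emph{non-equivariant} Serre characteristic of the resulting moduli space is the full symmetric function $\abar_g$. Colors can be chosen independently on different components, so the strata are quotients of Cartesian products, exactly as in the Setup. If $U$ also contains the rational tails, the same calculation gives the plethysm with $p_1+\abar_0'$.

Theorem \ref{thm:A} then follows from one bijection and three uses of Lemma \ref{lem:cycle}: for the markings on a component, the components of a chain, and the vertices of a graph.

\subsection{Related work}

\subsubsection{Modular operads and wreath products}
Getzler and Kapranov \cite{GK} first expressed $\abar$ in terms of $\sfa$. Fixed genus formulas were found by Getzler \cite{Getzler} in genus one and by Diaconu \cite{Diaconu} in genus two, and Petersen \cite{Petersen} rederived the former using wreath products. Kannan and Song \cite{KS} extend Petersen's method to all graphs. They construct a ring $\Lambda^{[2]}$, identify it with a Grothendieck ring of polynomial functors, and deduce a plethystic action of it. They take the rational tails formula as known, and quote the series for chains from \cite{BM,KS1}. We use none of these results. The contributions of tails and chains are derived below, from the same classical decomposition of a stable curve that is used in \cite{KS}.

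\subsubsection{Twisted characteristics}
The closest argument to ours is that of Kiem \cite[\S2 and Theorem B]{Kiem}. He proves a counterpart of Theorem \ref{thm:A} for the equivariant Hodge--Deligne polynomials of Hassett spaces with light markings, by averaging over graph automorphisms and computing the trace of a cyclic shift. We share these two steps with him. He works with numbered markings and induction products. His orbit lemma consequently also needs additivity of traces over permuted strata and a count of permutations of the markings, and he quotes the compatibility of the characteristic with induction products and plethysm (see \cite[\S5]{GeP}). With labeled markings all of these further ingredients disappear. Moreover, characters give the identities in $K_0(\MHS)$, as they are stated in \cite{KS}, and not only for Hodge--Deligne polynomials.

\subsubsection{Classical sources}
The individual devices are old, and our contribution is the proof obtained by combining them. Coloring goes back to P\'olya \cite{Polya}. The construction $\calX[U]$ of \S\ref{sec:labels} is Joyal's analytic functor \cite{Joyal}, whose linear version underlies the treatment of plethysm in \cite[Chapter I, Appendix A]{Macdonald}. The link between cyclic permutations and Adams operations is in Atiyah \cite{Atiyah}. Cycle indices twisted by a group action are discussed in \cite{GD}, following Henderson. For moduli of curves, sums over graph automorphisms appear in \cite{CFGP}, and graphs with groups of indistinguishable legs appear in \cite[\S3]{PPSW}.

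\subsection{Outline of the paper}
The trace formula is proved in \S\ref{sec:traces}. In \S\ref{sec:strata} we introduce labeled markings and decompose the space of colored stable curves. Theorems \ref{thm:A} and \ref{thm:B} are deduced in \S\ref{sec:sums}, and Theorem \ref{thm:C} in \S\ref{sec:maps}.

\section{Traces and mixed Hodge structures}\label{sec:traces}

We use the following standard properties of the functorial mixed Hodge structure on $H^*_c(-;\QQ)$; see \cite{PS}.
\begin{enumerate}
\item[(H1)] The class $\sum_i(-1)^i[H^i_c(Y)]\in\KK$ is additive when $Y$ is cut into a closed subvariety and its complement.
\item[(H2)] The K\"unneth isomorphism respects mixed Hodge structures, and permutations of the factors act with the Koszul sign.
\item[(H3)] If a finite group $A$ acts on $Y$, then $H^*_c(Y/A)=H^*_c(Y)^A$.
\end{enumerate}

\subsection{Characters}
By Tannaka duality \cite[Theorem 2.11]{DM}, a rigid abelian tensor category with $\mathrm{End}(\mathbf 1)=\QQ$, equipped with an exact faithful $\QQ$-linear tensor functor to vector spaces, is identified by that functor with the category of finite-dimensional representations of an affine group scheme over $\QQ$. This applies to $\MHS$ with its forgetful functor. Let $\calG$ be the resulting group and $R$ its ring of regular functions. Define a ring endomorphism $\psi_k$ of $R$ by $(\psi_kr)(\gamma):=r(\gamma^k)$.

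\begin{lem}\label{lem:char}
The ring homomorphism $\KK\to R$ sending $[M]$ to the function $\gamma\mapsto\tr(\gamma\mid M)$ is injective and commutes with every $\psi_k$.
\end{lem}

\begin{proof}
The simple objects $M$ form a basis of $\KK$. The matrix coefficients of such an $M$ span a sum of copies of $M$ in the regular representation $R$. The characters of distinct simple objects therefore lie in distinct isotypic components. They are nonzero at $\gamma=1$, hence linearly independent.

The Adams operations on $\KK$ are defined by $\sum_n[\Sym^nM]z^n=\exp\big(\sum_k\psi_k[M]\,z^k/k\big)$. The character of the left side is $\det(1-z\gamma\mid M)^{-1}=\exp\big(\sum_k\tr(\gamma^k\mid M)\,z^k/k\big)$, which gives the second claim.
\end{proof}

Setting $p_j=\sum_{i\ge1}x_i^j$, we may therefore prove all our identities in the ring $R[\![x_1,x_2,\ldots]\!](\!(t)\!)$. Here $\psi_k$ raises $\gamma$, $t$ and every $x_i$ to the $k$th power.

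\subsection{Graded varieties}

\begin{defn}
A \emph{graded variety} is a disjoint union $Y=\coprod_mY_m$ of varieties indexed by the monomials $m$ in $t^{\pm1},x_1,x_2,\ldots$, with the exponent of $t$ bounded below on the nonempty pieces. We call $m$ the \emph{degree} of $Y_m$. Degrees multiply in Cartesian products, and morphisms preserve them. An ordinary variety is given the degree $m=1$. The \emph{trace} of an automorphism $\varphi$ of $Y$ is
\[
\sfe(\varphi\mid Y):=\sum_{m,i}(-1)^i\tr\big(\gamma\varphi\mid H^i_c(Y_m)\big)\,m\ \in R[\![x_1,x_2,\ldots]\!](\!(t)\!),
\]
where $\varphi$ acts on cohomology by pushforward. We put $\sfe(Y):=\sfe(\mathrm{id}\mid Y)$.
\end{defn}

A bijective morphism of nonempty complex varieties is an isomorphism over some nonempty open subset of the target. So (H1) and Noetherian induction give
\begin{equation}\label{eq:bij}
\sfe(Y)=\sfe(Z)\quad\text{if there is a morphism $Y\to Z$ which is bijective on $\CC$-points.}
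\end{equation}
Next, let a finite group $A$ act on $Y$ and commute with $\varphi$. Averaging over $A$ projects onto the invariants, so (H3) gives
\begin{equation}\label{eq:avg}
\sfe(\varphi\mid Y/A)=\frac1{|A|}\sum_{\tau\in A}\sfe(\varphi\tau\mid Y).
\end{equation}

\subsection{The trace formula}

\begin{lem}\label{lem:cycle}
Let $(Y_v)_{v\in V}$ be a finite family of graded varieties. Let $\tau$ be the automorphism of their product given by a permutation of $V$ and isomorphisms $Y_v\to Y_{\tau v}$. Then
\[
\sfe\Big(\tau\Bigm|\prod_vY_v\Big)=\prod_{[v]}\psi_{k(v)}\,\sfe\big(\tau^{k(v)}\mid Y_v\big),
\]
where $[v]$ runs over the orbits of $\tau$ on $V$ and $k(v)$ is the length of $[v]$.
\end{lem}

\begin{proof}
By (H2) the trace is multiplicative over the orbits, so assume there is a single orbit, of length $k$. Use $\tau,\ldots,\tau^{k-1}$ to identify one factor $Y$ with the others. Then
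\[
\tau(y_1,\ldots,y_k)=(\varphi y_k,y_1,\ldots,y_{k-1}),\qquad\varphi=\tau^k|_Y.
\]
The cohomology of $Y^k$ is the sum of the spaces $H^{i_1}_c(Y_{m_1})\otimes\cdots\otimes H^{i_k}_c(Y_{m_k})$, and $\gamma\tau$ shifts the indices cyclically. Hence only the summands $W^{\otimes k}$ with $W=H^i_c(Y_m)$ contribute to the trace. Such a summand has degree $m^k$. It is counted with the sign $(-1)^{ki}$, and the Koszul sign of the shift is $(-1)^{(k-1)i}$, so the total sign is $(-1)^i$. In a basis of $W$, the trace of
\[
w_1\otimes\cdots\otimes w_k\mapsto\gamma\varphi w_k\otimes\gamma w_1\otimes\cdots\otimes\gamma w_{k-1}
\]
is
\[
\sum_{j_1,\ldots,j_k}(\gamma\varphi)_{j_1j_k}\,\gamma_{j_2j_1}\cdots\gamma_{j_kj_{k-1}}=\tr(\gamma^k\varphi\mid W).
\]
Summing gives $\sum_{m,i}(-1)^i\tr(\gamma^k\varphi\mid H^i_c(Y_m))\,m^k=\psi_k\,\sfe(\varphi\mid Y)$.
\end{proof}

Together with \eqref{eq:avg}, this solves the problem in the Setup.

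\begin{cor}\label{cor:graph}
Let $A$ be a group of automorphisms of a graph. For each vertex $v$, let $Y_v$ be a functor from sets of size $|H_v|$ and their bijections to graded varieties, depending only on the $A$-orbit of $v$. Let $\sfy_v^\mu$ be the trace on $Y_v(H_v)$ of a permutation of $H_v$ of cycle type $\mu$. Then, in the notation of Definition \ref{def:type},
\[
\sfe\Big(\Big(\prod_vY_v(H_v)\Big)\big/A\Big)=\frac1{|A|}\sum_{\tau\in A}\prod_{[v]}\psi_{k(v)}\big(\sfy_v^{\mu(v)}\big).
\]
\end{cor}

\section{Graph stratifications for colored curves}\label{sec:strata}

\subsection{Labeled markings}\label{sec:labels}
Let $\calX$ be a functor from finite sets and bijections to varieties. The main examples are $\M_g$ and $\Mbar_g$, which send $I$ to the moduli spaces of smooth and of stable genus $g$ curves with markings indexed by $I$. Both are empty when $2g-2+|I|\le0$. Write $[n]=\{1,\ldots,n\}$.

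\begin{defn}
A \emph{label space} is a graded variety $U$ whose nonempty pieces have as degrees nonconstant monomials in the $x_i$. For a finite set $H$, define the graded variety
\[
\calX^H[U]:=\coprod_{n\ge0}\big(\calX(H\sqcup[n])\times U^n\big)/S_n.
\]
Only finitely many $n$ occur in each degree. We omit $H$ when it is empty.
\end{defn}

Thus a point of $\M_g^H[U]$ is a smooth curve with points indexed by $H$, together with an unordered finite set of further points, each labeled by a point of $U$.

\begin{lem}\label{lem:labels}
Let $\sff=\sum_n\sfe^{S_n}(\calX([n]))$, and let $\sigma$ be a permutation of $H$ of cycle type $\mu$. Then
\[
\sfe\big(\sigma\mid\calX^H[U]\big)=(\dbar_\mu\sff)\circ\sfe(U).
\]
\end{lem}

\begin{proof}
Let $\sff_\nu$ be the trace on $\calX([n])$ of a permutation of cycle type $\nu\vdash n$. The Frobenius formula $s_\lambda=\sum_\nu\chi_\lambda(\nu)p_\nu/z_\nu$, where $\chi_\lambda$ is the character of $V_\lambda$, shows that $\sff=\sum_\nu\sff_\nu\,p_\nu/z_\nu$. The operator $\dbar_\mu$ sends $p_\nu/z_\nu$ to $p_\lambda/z_\lambda$ if $\nu=\mu\cup\lambda$, and to zero if $\nu$ is not of this form. Hence
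\[
\dbar_\mu\sff=\sum_\lambda\sff_{\mu\cup\lambda}\,\frac{p_\lambda}{z_\lambda}.
\]
If $\rho\in S_n$ has cycle type $\lambda$, then by Lemma \ref{lem:cycle} the trace of $\sigma\rho$ on $\calX(H\sqcup[n])\times U^n$ is $\sff_{\mu\cup\lambda}\,\psi_\lambda(\sfe(U))$. There are $n!/z_\lambda$ such $\rho$, so \eqref{eq:avg} gives
\[
\sfe\big(\sigma\mid\calX^H[U]\big)=\sum_\lambda\sff_{\mu\cup\lambda}\,\frac{\psi_\lambda(\sfe(U))}{z_\lambda}=(\dbar_\mu\sff)\circ\sfe(U).\qedhere
\]
\end{proof}

Let $N=\{1,2,\ldots\}$ be the label space of \emph{colors}, in which the point $i$ has degree $x_i$. Then $\sfe(N)=p_1$, and Lemma \ref{lem:labels} gives
\begin{equation}\label{eq:colors}
\sfe(\Mbar_g[N])=\abar_g.
\end{equation}
The points of $\Mbar_g[N]$ are the isomorphism classes of stable curves of genus $g$ with colored markings.

\subsection{Caterpillars and rational tails}
Our second label space is
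\[
\calT:=N\sqcup\Mbar_0^{\{*\}}[N].
\]
A point of $\calT$ is either a color or a \emph{rational tail}: a stable curve of genus zero with a root $*$ and colored markings. By Lemma \ref{lem:labels},
\begin{equation}\label{eq:tails}
\sfu:=\sfe(\calT)=p_1+\abar_0'.
\end{equation}
The map $\sff\mapsto\sff\circ\sfu$ is a continuous ring homomorphism. It commutes with each $\psi_k$, because $\psi_k\psi_j=\psi_{kj}$.

Put $\calB:=\M_0^{\{0,\infty\}}[\calT]$, and let $\iota$ be the involution of $\calB$ that exchanges $0$ and $\infty$. Since $\M_{0,2}$ is empty, every point of $\calB$ carries a label. Hence
\[
\calC:=\coprod_{\ell\ge0}\calB^\ell
\]
is a graded variety. Its points are the \emph{caterpillars}: chains of $\ell\ge0$ smooth rational curves with $\calT$-labeled markings, in which $\infty$ on each curve is joined to $0$ on the next. Exchanging the two ends acts by
\[
\kappa(b_1,\ldots,b_\ell)=(\iota b_\ell,\ldots,\iota b_1).
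\]
This action lets us index the ends by any two-element set $H$, and we then write $\calC(H)$.

\begin{lem}\label{lem:chains}
We have $\sfe(\calC)=\sfw_0^{1^2}\circ\sfu$ and $\sfe(\kappa\mid\calC)=\sfw_0^{2^1}\circ\sfu$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:labels}, $\sfe(\calB)=\sfa_0''\circ\sfu$ and $\sfe(\iota\mid\calB)=(2\dot{\sfa}_0)\circ\sfu$. The first claim is then $\sfe(\calC)=\sum_\ell\sfe(\calB)^\ell$. The involution $\kappa$ exchanges the factors of $\calB^\ell$ in pairs, and acts by $\iota$ on the middle factor when $\ell$ is odd. So Lemma \ref{lem:cycle} gives
\[
\sfe(\kappa\mid\calC)=\big(1+\sfe(\iota\mid\calB)\big)\sum_{j\ge0}\big(\psi_2\,\sfe(\calB)\big)^j=\frac{1+2\dot{\sfa}_0}{1-\psi_2(\sfa_0'')}\circ\sfu.\qedhere
\]
\end{proof}

\subsection{The gluing bijection}
Fix $g\ge2$ and $\bG\in\hat\Gamma_g$. The midpoints are exactly the bivalent vertices of weight zero, so $\Aut(\bG)$ is also the automorphism group of the underlying stable graph. Put
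\[
Y_v(H_v):=\begin{cases}\calC(H_v)&\text{if $v$ is a midpoint,}\\ \M_{w(v)}^{H_v}[\calT]&\text{otherwise.}\end{cases}
\]
A point of $\prod_vY_v(H_v)$ determines a colored curve as follows. Along each edge of the stable graph, join the two corresponding points by the given caterpillar, or identify them if the caterpillar is empty. At each point labeled by a rational tail, attach that tail by its root. Keep the points labeled by colors as markings. The result has genus $g$, and it is stable because every component keeps all its special points.

\begin{prop}\label{prop:glue}
This construction defines a morphism of graded varieties
\[
\coprod_{\bG\in\hat\Gamma_g}\Big(\prod_vY_v(H_v)\Big)\big/\Aut(\bG)\longrightarrow\Mbar_g[N]
\]
which is bijective on $\CC$-points.
\end{prop}

\begin{proof}
In each degree, the source is a finite disjoint union of quotients of products of moduli spaces of pointed curves by finite groups. On each product the construction is a clutching morphism \cite[\S3]{Knudsen}, followed by the quotient map that forgets the order of the markings. This composite is invariant under the finite group, so it descends.

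We construct the inverse on points. Let $C$ be a colored stable curve of genus $g$, and take its weighted dual graph, ignoring the markings. Repeatedly delete vertices of weight zero and valence one. What remains is the \emph{core}, the smallest connected subgraph of genus $g$. The deleted vertices form trees, each joined to the core by one edge. Each tree is a rational tail, and we record it as a label at its point of attachment. Together with the colored markings already there, this equips the components of the core with distinct $\calT$-labeled points. Each of these components has the same special points as in $C$, so it remains stable.

Every weight zero vertex of the core has valence at least two in the core. Those of valence exactly two form disjoint paths, since a cycle of them would be the whole core and would force $g=1$. Suppressing these bivalent vertices leaves a stable graph of genus $g$. Each of its vertices $v$ carries a normalized component of $C$, which is a point of $\M_{w(v)}^{H_v}[\calT]$. Each of its edges carries the caterpillar, possibly empty, formed by the components suppressed along it.

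These data depend only on the isomorphism class of $C$ and on an identification of the stable graph with its chosen representative. Changing the identification changes the data by an element of $\Aut(\bG)$. So $C$ determines a point of the source, and gluing recovers $C$ from it.

Conversely, apply this procedure to a glued curve. A subdivision of a stable graph has no weight zero vertex of valence one, so the deletions remove exactly the attached tails. A stable graph has no weight zero vertex of valence two, so the suppressed components are exactly those of the inserted caterpillars. We thus recover the point we started from.
\end{proof}

\section{The graph sums}\label{sec:sums}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For every vertex $v$ of $\bG\in\hat\Gamma_g$, a permutation of $H_v$ of cycle type $\mu$ has trace $\sfw_{w(v)}^\mu\circ\sfu$ on $Y_v(H_v)$. This is Lemma \ref{lem:chains} at the midpoints, and Lemma \ref{lem:labels} with $U=\calT$ at the other vertices. By \eqref{eq:colors}, \eqref{eq:bij} and Proposition \ref{prop:glue}, followed by Corollary \ref{cor:graph},
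\[
\abar_g=\sum_{\bG\in\hat\Gamma_g}\sfe\Big(\Big(\prod_vY_v(H_v)\Big)\big/\Aut(\bG)\Big)
=\Bigg(\sum_{\bG\in\hat\Gamma_g}\frac1{|\Aut(\bG)|}\sum_{\tau\in\Aut(\bG)}\prod_{[v]}\psi_{k(v)}\big(\sfw_{w(v)}^{\mu(v)}\big)\Bigg)\circ\sfu.
\]
If $\tau$ has type $(\Theta_0,\ldots,\Theta_g)$, the product over $[v]$ is $\prod_h\prod_\mu\psi_{\Theta_h(\mu)}(\sfw_h^\mu)$ by Definition \ref{def:type}. Collecting the automorphisms of each type and using \eqref{eq:tails} gives the formula. It holds in $\hat\Lambda_\KK$ by Lemma \ref{lem:char}.
\end{proof}

\begin{rem}
Tails and caterpillars do not change the first Betti number of the dual graph. Restricting Proposition \ref{prop:glue} to graphs with a given first Betti number therefore proves the corresponding formula of \cite[\S6.1]{KS}, including the case of curves of compact type.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $Y(H):=\coprod_{h\ge0}\M_h^H[N]$, with the degrees in the $h$th term multiplied by $t^{h-1}$. By Lemma \ref{lem:labels}, a permutation of cycle type $\mu$ has trace $\dbar_\mu\sfa$ on $Y(H)$. Grade $\coprod_g\Mbar_g[N]$ in the same way. Gluing gives a map
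\[
\coprod_G\Big(\prod_vY(H_v)\Big)\big/\Aut(G)\longrightarrow\coprod_g\Mbar_g[N],
\]
and normalizing a curve gives its inverse on points. Components of genera $h_v$ glue to a curve of genus $g$, where
\begin{equation}\label{eq:genus}
g-1=|E(G)|+\sum_v(h_v-1).
\end{equation}
So the map preserves degrees once those in the term of $G$ are multiplied by $t^{|E(G)|}$. A stable curve of genus $g$ with $n$ markings has at most $3g-3+n$ nodes, so in each degree only finitely many of the products are nonempty. Now \eqref{eq:bij} and Corollary \ref{cor:graph} give
\[
\abar=\sum_G\frac{t^{|E(G)|}}{|\Aut(G)|}\sum_{\tau\in\Aut(G)}\prod_{[v]}\psi_{k(v)}\big(\dbar_{\mu(v)}\sfa\big).
\]
Each term comes from a trace on one of these products, so only finitely many terms contribute in each degree, and we may collect them by type. If $\tau$ has type $\Theta$, then $\|\Theta\|=\sum_v|H_v|=2|E(G)|$. The theorem follows.
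\end{proof}

\section{Torus-fixed stable maps}\label{sec:maps}

The spaces $\Mbar_{g,n}(X,\beta)$ are projective \cite[Theorem 1]{FP}. The following description of their fixed points is due to Kontsevich \cite{Kontsevich}; see also \cite[\S4]{GrP} and \cite[\S4.1]{LS}. Note that each invariant $\PP^1\subset X$ contains exactly two fixed points, which we may take to be $0$ and $\infty$.

\begin{lem}\label{lem:fixed}
A stable map $\pi:C\to X$ is $\TT$-fixed if and only if its nodes, markings and contracted components map to $X^\TT$, and every other component is a $\PP^1$ which maps to an invariant curve by $z\mapsto z^d$ for some $d\geq1$.
\end{lem}

\begin{proof}
Suppose $\pi$ is fixed. Its image is then invariant, and so is the finite set of images of its nodes, markings, contracted components and ramification points. Since $\TT$ is connected, it preserves each component of the image and fixes each point of this set. A connected cover of $\PP^1$ branched at most over $0$ and $\infty$ has the form $z\mapsto z^d$. Its points $0$ and $\infty$ have distinct images, so they are not glued to each other in $C$.

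Conversely, an element of $\TT$ scales the coordinate of each invariant curve. This lifts to a scaling of each cover which fixes $0$ and $\infty$, and the lifts extend by the identity on the contracted components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:labels} with $U=N$, the left side is $\sfe(F)$, where $F$ is the graded variety of fixed stable maps of class $\beta$ with colored markings, and degrees in genus $g$ are multiplied by $t^{g-1}$.

By Lemma \ref{lem:fixed}, a point $\pi$ of $F$ determines a triple $(G,f,\delta)\in\Gamma_{X,\beta}$. The vertices of $G$ are the connected components of $\pi^{-1}(X^\TT)$, the edges are the noncontracted components, and $f$ and $\delta$ record images and degrees. Since $\beta\ne0$, every $H_v$ is nonempty. A vertex $v$ is either a stable curve with points indexed by $H_v$ and colored markings, or a single point. In the second case it is an unmarked smooth point, a marking or a node. In these three situations the pair formed by $|H_v|$ and the number of markings is $(1,0)$, $(1,1)$ or $(2,0)$.

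Let $\Mbar_h^\dagger$ agree with $\Mbar_h$, except that $\Mbar_0^\dagger(I)$ is a point when $|I|$ is $1$ or $2$. Put $Y(H):=\coprod_h(\Mbar_h^\dagger)^H[N]$, with degrees multiplied by $t^{h-1}$ as before. The possibilities at $v$ are then exactly the points of $Y(H_v)$. The two added points contribute $t^{-1}(h_1+h_2)$ to the generating function, so by Lemma \ref{lem:labels} a permutation of cycle type $\mu$ has trace $\dbar_\mu\widehat{\sfa}$ on $Y(H)$.

The cover on an edge $e$, together with its two end points, is determined up to isomorphism by $f(e)$ and $\delta(e)$. Gluing in these covers therefore defines a morphism
\[
\coprod_{(G,f,\delta)\in\Gamma_{X,\beta}}\Big(\prod_vY(H_v)\Big)\big/\Aut(G,f,\delta)\longrightarrow F
\]
which is inverse on points to the decomposition above. The union is finite, since the degree of $\beta$ against an ample class bounds $\sum_e\delta(e)$. Equation \eqref{eq:genus} still holds, so the morphism preserves degrees after the same shift by $t^{|E(G)|}$. Apply \eqref{eq:bij} and Corollary \ref{cor:graph}, and collect automorphisms by type, as in the proof of Theorem \ref{thm:B}.
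\end{proof}

\end{document}
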